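# Fusion rules for all finite orbifolds of $L_{\widehat{\mathfrak{sl}}_2}(k,0)$, and the module category of an inner orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the irreducible modules of $L_{\widehat{\mathfrak{sl}}_2}(k,0)^\Gamma$ and give one closed formula for all their fusion rules. This holds for every positive integer $k$ and every finite automorphism group $\Gamma$. We also determine the modular tensor category $\operatorname{Rep}V^\Gamma$ in terms of $\operatorname{Rep}V$ and explicit cocycles, whenever $V$ is strongly rational and $\Gamma$ is a finite subgroup of the Lie group of a semisimple subalgebra of $V_1$.

## 1. Previous results and what is new

Write $L(k,0)=L_{\widehat{\mathfrak{sl}}_2}(k,0)$. Its finite automorphism groups are cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The best previous results that I know are the following.

* At general level, the fusion rules of $L(k,0)^\Gamma$ were computed for $\mathbb Z_2$ by Jiang–Wang [JW], for $\mathbb Z_3$ by Wang [Wa], and for the Klein four-group by Iqbal–Jiang [IJ].
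* At level one, the polyhedral orbifolds go back to [DVVV]. The groups $A_4$ and $S_4$ are treated in [DJJJY] and [Lia]. Gannon–Riesen [GR] describe orbifolds of *pointed* vertex operator algebras by groups fixing all modules; see also [MN]. The algebra $L(k,0)$ is pointed only for $k=1$.
* Kac–Todorov [KT] constructed modules for inner orbifolds of affine algebras. Under a hypothesis on the group, they computed the modular transformations of the characters and the resulting Verlinde numbers. Their modules can be reducible. Kac–Longo–Xu [KLX] studied this fixed point problem for conformal nets.
* Riesen [R] proved that strong rationality passes to all finite orbifolds, extending [CM, McR].
* Bischoff–Karmakar [BK] proved that the anomaly of the Lie group action on a loop group net is the level.

**Theorem 1** below extends [IJ] from the Klein group to all finite groups, at all levels, with all fixed points resolved. **Theorem 2** determines the whole modular tensor category, in any rank and without pointedness. It is a precise form of the prediction of Moore–Seiberg [MS] that such orbifolds correspond to Chern–Simons theory with a disconnected gauge group. To my knowledge both theorems are new. Step 1 of §6 has a conformal net counterpart in [BK], which we do not use.

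## 2. Statements

### 2.1 Notation

Let $V$ be strongly rational, that is, simple, of CFT type, self-contragredient, rational and $C_2$-cofinite. Put $\mathcal C=\operatorname{Rep}V$. Let $\mathfrak g\subset V_1$ be a semisimple Lie subalgebra, and let $G$ be the corresponding compact simply connected group.

Zero modes integrate to an action $\rho_M$ of $G$ on every $V$-module $M$. The group $Z=\ker\rho_V$ is finite and central. Write $\bar x$ for the image of $x\in G$ in $G/Z\subset\operatorname{Aut}V$. Every finite subgroup of the complexification of $G/Z$ is conjugate into $G/Z$.

Put $u_1v=\langle u,v\rangle\mathbf 1$ and $q(u)=\frac12\langle u,u\rangle$. For a maximal torus $T$ with coroot lattice $Q^\vee\subset\mathfrak g$, put $\mathfrak t_{\mathbb Q}=\mathbb Q Q^\vee$. For $u\in\mathfrak t_{\mathbb Q}$ put $x(u)=\exp(-2\pi i u)\in T$.

A module is $g$-twisted if $Y(gv,e^{2\pi i}\zeta)=Y(v,\zeta)$. Li's twist $M^{(u)}$ is the space $M$ with vertex operators $Y(\Delta(u,\zeta)\,\cdot\,,\zeta)$, where
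$$\Delta(u,\zeta)=\zeta^{u_0}\exp\Big(\sum_{n\ge1}\frac{u_n}{-n}(-\zeta)^{-n}\Big).$$
It is $\overline{x(u)}$-twisted.

### 2.2 The fusion rules

Take $V=L(k,0)$, $G=SU(2)$ and $Z=\{\pm1\}$. Let $\Gamma\subset SO(3)$ be finite, with preimage $F\subset SU(2)$. Write $F_x$ for the centralizer of $x$ in $F$.

Put $L_l=L(k,l)$ for $0\le l\le k$. The fusion rules of $V$ are $n_{abc}=1$ if $a+b+c$ is even, $a+b+c\le2k$ and $|a-b|\le c\le a+b$, and $n_{abc}=0$ otherwise.

An element $x\ne-1$ of finite order is uniquely $x(u_x)$, where $u_x$ has eigenvalues $\pm a_x/2$ with $0\le a_x<1$. Put $L_l^x=L_l^{(u_x)}$. The centralizer of $x$ acts on it through $\rho$. If $x\neq1$, let $t_x$ be the character by which this centralizer acts on the positive eigenline of $u_x$.

A **label** is a triple $\alpha=(l,x,\chi)$, where $0\le l\le k$, $x\in F\setminus\{-1\}$, and $\chi\in\operatorname{Irr}F_x$ satisfies $\chi(-1)=(-1)^l\chi(1)$. Define
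$$W_\alpha=(L_l^x\otimes\chi)^{F_x},\qquad \iota(l,x,\chi)=(k-l,\,-x,\,\chi t_x^{-k})\quad(x\ne1).$$
Call $\alpha$ **split** if $l=k/2$, $x$ is $F$-conjugate to $-x$, and $\chi=t_x^{k/2}\psi_0$ with $\psi_0^2=1$.

Write $g\perp h$ if $g,h$ are distinct commuting involutions of $SO(3)$. For $k$ even and an involution $g=\bar x$, put $R_g=L_{k/2}^x$. We show in §4.1 that its lowest weight space is a line, and that the centralizer $O(2)$ of $g$ has a unique compatible action on $R_g$ that is trivial on this line.

If $g$ lies in a four-subgroup of $\Gamma$, then $C_\Gamma(g)$ is dihedral and has four linear characters $\psi$. Define
$$R(g,\psi)=(R_g\otimes\psi)^{C_\Gamma(g)}.$$
Assign to this module the split label $(k/2,\,x,\,t_x^{k/2}\psi|_{F_x})$.

In the next two sums, $x_r$ runs over the $F$-conjugacy class specified by the $r$-th label, and $g_r$ runs over the corresponding $\Gamma$-conjugacy class. The characters $\chi_r,\psi_r$ are transported by conjugation. For three labels put
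$$\Sigma(\alpha_1,\alpha_2,\alpha_3)=\frac{n_{l_1l_2l_3}}{|F|}\sum_{x_1x_2x_3=1}\ \sum_{f\in F_{x_1}\cap F_{x_2}}\chi_1(f)\chi_2(f)\chi_3(f)\,\kappa(f)^{-2k}.$$
Here $\kappa=t_{x_1}$ if $u_{x_1},u_{x_2},u_{x_3}$ are nonzero and positive multiples of one another, and $\kappa=1$ otherwise.

If all three labels have $x_r=1$, put $N^0=\Sigma$. Otherwise choose $r$ with $x_r\ne1$, and let $N^0$ be $\Sigma$ plus the same expression with $\alpha_r$ replaced by $\iota\alpha_r$.

For a module $A_r$ of the form $R(g_r,\psi_r)$ put $m_r=\frac12$, and for $A_r=W_{\alpha_r}$ put $m_r=1$. If $A_1=R(g_1,\psi_1)$, $A_2=R(g_2,\psi_2)$ and $l_3$ is even, put
$$D(A_1,A_2;A_3)=\frac{(-1)^{l_3/2}\,m_3}{|\Gamma|}\sum_{\substack{g_1,g_2,x_3\\ g_1g_2\bar x_3=1}}\ \sum_{\substack{h\in\Gamma\\ h\perp g_1,\ h\perp g_2}}\psi_1(h)\psi_2(h)\chi_3(h).$$
Here $\chi_3(h)$ is the value at either lift of $h$. In all other cases put $D=0$.

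**Theorem 1.** *Let $k\ge1$ and let $\Gamma\subset SO(3)$ be any finite group.*

1. *The irreducible $V^\Gamma$-modules, without repetition, are:*
   * *the $W_\alpha$ with $\alpha$ not split, up to conjugation and $\iota$;*
   * *for even $k$, the $R(g,\psi)$, up to conjugation.*
2. *The contragredient of $W_{(l,x,\chi)}$ is $W_{(l,x^{-1},\bar\chi)}$. Each $R(g,\psi)$ is self-contragredient.*
3. *For irreducible $A_1,A_2,A_3$ with labels $\alpha_1,\alpha_2,\alpha_3$, the multiplicity of the contragredient $A_3'$ in $A_1\boxtimes A_2$ is*
$$m_1m_2m_3\,N^0(\alpha_1,\alpha_2,\alpha_3)+D(A_1,A_2;A_3)+D(A_2,A_3;A_1)+D(A_3,A_1;A_2).$$

The modules $W_\alpha$ are of the kind constructed in [KT]. The terms $D$ resolve the fixed points.

### 2.3 The category

Return to general $V$ and $\mathfrak g$. The form $q$ is integer-valued on $Q^\vee$ [DM]. It therefore defines a class in $H^4(BG,\mathbb Z)$ whose pullback along each cocharacter $\lambda\in Q^\vee$ is $q(\lambda)c_1^2$.

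For compact Lie groups, Borel cochains give natural isomorphisms $H^n_{\rm Borel}(-,U(1))\cong H^{n+1}(B-,\mathbb Z)$ for $n\geq1$ [Wi]. We fix the sign so that, on $\mu_n=\mathbb Z/n$, the class $pc_1^2$ corresponds to
$$\omega(a,b,c)=\exp\big(-2\pi i\,pa\lfloor (b+c)/n\rfloor/n\big),\qquad 0\le a,b,c<n. \tag{1}$$
Let $\Omega$ be a normalized Borel 3-cocycle on $G$ representing $q$.

Let $\omega$ be a normalized 3-cocycle on a group, and let $z$ be central. An invertible object of degree $z$ in the Drinfeld center $\mathcal Z(\mathrm{Vec}^\omega)$ is a half-braiding $\varepsilon_z(x):\delta_x\otimes\delta_z\to\delta_z\otimes\delta_x$. That is, it is a nowhere zero solution of
$$\varepsilon_z(xy)=\varepsilon_z(x)\varepsilon_z(y)\,\frac{\omega(x,y,z)\,\omega(z,x,y)}{\omega(x,z,y)}. \tag{2}$$
Its standard twist is $\varepsilon_z(z)$.

The fraction in (2) is a 2-cocycle in $x,y$, and $H^1_{\rm Borel}(G,U(1))=H^2_{\rm Borel}(G,U(1))=0$. So for $\omega=\Omega$, equation (2) has a unique Borel solution $G\to U(1)$. Its restriction to a finite subgroup $F\supset Z$ defines an object $e_z\in\mathcal Z(\mathrm{Vec}_F^\Omega)$.

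Finally, for $z=\exp(2\pi iu)\in Z$ let $J_z$ be the simple current $V^{(u)}\in\mathcal C$.

**Theorem 2.** *Let $\Gamma\subset G/Z$ be finite, with preimage $F\subset G$. Then $B=\bigoplus_{z\in Z}J_z\boxtimes e_z$ has a commutative separable algebra structure, unique up to isomorphism, and*
$$\operatorname{Rep}V^\Gamma\ \simeq\ \big(\mathcal C\boxtimes\mathcal Z(\mathrm{Vec}_F^{\Omega})\big)_B^{\rm loc}$$
*as modular tensor categories. The right side is the category of local $B$-modules. If $\Gamma$ lifts isomorphically to a subgroup of $G$, then*
$$\operatorname{Rep}V^\Gamma\simeq\mathcal C\boxtimes\mathcal Z(\mathrm{Vec}_\Gamma^\Omega).$$

For $V=L_{\hat{\mathfrak g}}(k,0)$ this covers all finite groups of inner automorphisms. In types $A_1,B_n,C_n,E_7,E_8,F_4,G_2$ it therefore covers all finite automorphism groups. In higher rank we determine the category, but do not give a closed formula for the analogue of $D$.

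## 3. Grading twisted modules by the covering group

### 3.1 Results used

**(O1)** For finite $\Gamma$, the algebra $V^\Gamma$ is strongly rational [R]. Hence $\operatorname{Rep}V^\Gamma$ is modular [H]. For solvable groups see [CM]; Theorem 1 needs the preprint [R] only for $A_5$.

**(O2)** [McR, Main Theorem 1], following Kirillov and Müger. The $V$-module objects in $\operatorname{Rep}V^\Gamma$ are the sums of $g$-twisted modules, $g\in\Gamma$. Under $\otimes=\boxtimes_V$ they form a braided $\Gamma$-crossed fusion category with neutral component $\mathcal C$. The action is $T_g(W,Y)=(W,Y(g^{-1}\cdot))$. The crossed braiding is induced by the braiding $\mathcal R$ of $\operatorname{Rep}V^\Gamma$. Taking invariants is a braided equivalence from the $\Gamma$-equivariant objects to $\operatorname{Rep}V^\Gamma$.

This structure is *natural*, meaning compatible with conjugation and with passage to subgroups. Conjugation is transport of structure. For $\Gamma'\subset\Gamma$, the braided category $\operatorname{Rep}V^{\Gamma'}$ is that of local $V^{\Gamma'}$-modules in $\operatorname{Rep}V^\Gamma$ [CKM], and $\boxtimes_V$ can be computed in stages.

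**(L)** [Li]. Twisting by $u$ is an equivalence from modules to $\overline{x(u)}$-twisted modules. For $u,v\in\mathfrak t_{\mathbb Q}$ we have $(M^{(u)})^{(v)}=M^{(u+v)}$. On $M^{(u)}$, the operators $L(0)$ and $v_0$ become $L(0)+u_0+q(u)$ and $v_0+\langle u,v\rangle$. If $u$ lies in a strongly rational conformal subalgebra $U$ on which $u_0$ has integer eigenvalues, then $U^{(u)}\boxtimes_UW\cong W^{(u)}$ for $U$-modules $W$. For $\mathfrak{sl}_2$ and a coroot $H$, we have $L_l^{(H/2)}\cong L_{k-l}$.

We also need an elementary lemma.

**Lemma 3.** *Let $N$ be the normalizer of a maximal torus $T$ in a compact connected semisimple group, and let $T_\infty$ be the torsion subgroup of $T$.*

1. *There is a countable, locally finite subgroup $N_\infty\subset N$ that surjects onto $N/T$ and satisfies $N_\infty\cap T=T_\infty$. Every finite subgroup of $N$ is $T$-conjugate into $N_\infty$.*
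2. *Every element of finite order lies in the commutator subgroup of some finite subgroup.*

*Proof.* The group $T/T_\infty$ is a $\mathbb Q$-vector space, so $H^1$ and $H^2$ of finite groups with these coefficients vanish. Hence $N/T_\infty\to N/T$ splits. Let $N_\infty$ be the preimage of a complement. The vanishing of $H^1$ gives the conjugacy statement.

By semisimplicity, $\mathfrak t_{\mathbb Q}=\sum_{w\in N/T}(w-1)\mathfrak t_{\mathbb Q}$. So $T_\infty\subset[N_\infty,N_\infty]$, which gives (2). ∎

### 3.2 Factorization

Let $F\subset G$ be any finite subgroup. Pull back the crossed category of (O2) to $F$. This gives a braided $F$-crossed fusion category $\mathcal F_F=\bigoplus_{x\in F}\mathcal F_x$, where $\mathcal F_x$ is a copy of the category of $\bar x$-twisted modules.

Let $\mathcal E_F$ be its $F$-equivariantization. An object is a sum $W=\bigoplus W_x$ with a linear $F$-action $\phi$ such that
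$$\phi(f)W_x=W_{fxf^{-1}},\qquad \phi(f)Y(v,\zeta)\phi(f)^{-1}=Y(\bar fv,\zeta).$$
The braiding $c$ on $W_x\otimes \tilde W_y$ and the twist $\theta$ on $W_x$ are
$$c=(\phi(x)\otimes1)\,\mathcal R,\qquad \theta=\phi(x)\,e^{2\pi iL(0)}. \tag{3}$$
The double braiding is induced by $(\phi(xyx^{-1})\otimes\phi(x))\mathcal R^2$. So the balancing identity $\theta_{W\otimes \tilde W}=c^2(\theta\otimes\theta)$ follows from the one in $\operatorname{Rep}V^\Gamma$.

Zero modes of $\mathfrak g$ act as derivations of intertwining operators. Hence $M\mapsto(M,\rho_M)$, placed in degree $1$, is a fully faithful braided tensor functor $\mathcal C\to\mathcal E_F$. It preserves twists.

**Proposition 4.** *There is a fusion subcategory $\mathcal P_F\subset\mathcal F_F$, natural in $F$, with exactly one simple object $E_x$ in each degree $x$, such that*
$$\mathcal E_F\simeq\mathcal C\boxtimes\mathcal Z(\mathcal P_F).$$
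*The equivalence preserves braidings and twists.*

*Proof.* Let $M\in\mathcal C$ and $X\in\mathcal F_x$. The double braiding $M\otimes X\to M\otimes X$ given by (3) uses $\rho_M(x)$, but no action on $X$. Let $\mathcal P=\mathcal P_F$ consist of the sums of those $X$ for which it is the identity for all $M$. This condition is natural. In particular $\mathcal P$ is $F$-stable.

The equivariant objects of $\mathcal P$ form exactly the centralizer $\mathcal C'$ of $\mathcal C$ in $\mathcal E_F$. Since $\mathcal C$ is nondegenerate, Müger's theorem [DGNO, Theorem 3.13] gives $\mathcal E_F\simeq\mathcal C\boxtimes\mathcal C'$.

Every $X\in\mathcal F_F$ is a summand of the equivariant object $\bigoplus_fT_fX$. It follows that $\mathcal P$ is closed under tensor products and duals, and that it is nonzero in every degree. Its degree $1$ part is the Müger center of $\mathcal C$, which is $\mathrm{Vec}$. So for simple $X,Y\in\mathcal P$ of the same degree, $X\otimes Y^*$ is a nonzero multiple of $V$. Thus $X\cong Y$, and $X$ is invertible.

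For $Y\in\mathcal P$, the crossed braiding $E_x\otimes Y\cong T_xY\otimes E_x$ identifies isomorphisms $T_xY\to Y$ with isomorphisms $E_x\otimes Y\to Y\otimes E_x$. Under this bijection, equivariant structures become half-braidings. So $\mathcal C'\simeq\mathcal Z(\mathcal P)$ as braided categories.

It remains to compare twists. The ratio of $\theta$ to the standard twist of $\mathcal Z(\mathcal P)$ is a monoidal automorphism of the identity functor, trivial on $\operatorname{Rep}F$. If two simple objects have the same support, each occurs in the product of the other with the regular representation. So the ratio is a scalar $\nu(x)$ in degree $x$, and $\nu$ is a character of $F$. Both twists in degree $x$ can be computed after restricting to $\langle x\rangle$, so $\nu(x)$ does not depend on $F$. By Lemma 3(2), $\nu(x)=1$. ∎

For $F\subset T$ containing $x(u)$, regard $M^{(u)}$ as an object of $\mathcal E_F$ of degree $x(u)$, with action $\rho_M$.

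**Lemma 5.** *If $F\subset T$ contains $x(u)$ and $x(v)$, then $V^{(u)}\otimes M^{(v)}\cong M^{(u+v)}$ in $\mathcal E_F$. Moreover $V^{(u)}$ lies in $\mathcal Z(\mathcal P_F)$ and has twist $e^{2\pi iq(u)}$. Consequently $E_{x(u)}\cong V^{(u)}$ for every finite subgroup of $G$ containing $x(u)$.*

*Proof.* We may assume $M$ irreducible. Choose a character $\chi$ of the abelian group $F$ such that $F\cap Z$ acts trivially on $M\otimes\chi$. Put $U=V^F$ and $W=(M^{(v)}\otimes\chi)^F$. Then $u\in U$, and $u_0$ has integer eigenvalues on $U$.

After tensoring with $\chi$, the two sides correspond under (O2) to $U^{(u)}\boxtimes_UW$ and $W^{(u)}$. These are isomorphic by (L). Both sides have degree $x(u+v)$, so the first claim follows.

By (3) and (L), the twist of $M^{(u)}$ is $e^{2\pi iq(u)}\theta_M$. The balancing identity now shows that $V^{(u)}$ centralizes every $M\in\mathcal C$. The last claim follows by naturality. ∎

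## 4. Proof of Theorem 1

### 4.1 Irreducible modules and contragredients

By (L), the irreducible $\bar x$-twisted modules are the $L_l^x$. We have $T_fL_l^x\cong L_l^{fxf^{-1}}$.

For $x\ne\pm1$ let $H_x=2u_x/a_x$, a coroot. Then $u_x=u_{-x}+H_x/2$. Twisting by $H_x/2$ shifts the zero mode of $H_x$ by $k$. So (L) gives isomorphisms
$$L_l^x\cong L_{k-l}^{-x}\otimes t_x^{-k},\qquad V^{(H_x)}\cong V\otimes t_x^{-2k}, \tag{4}$$
equivariant for the centralizer of $x$. In particular $W_\alpha\cong W_{\iota\alpha}$.

In $SU(2)$ we have $fxf^{-1}=-x$ exactly when $\bar f\perp\bar x$. By (4), such an $f$ exchanges $L_l^x$ and $L_{k-l}^x$. So the stabilizer of $L_l^x$ in $\Gamma$ is $F_x/Z$, with one exception: if $l=k/2$ and $g=\bar x$ lies in a four-subgroup of $\Gamma$, it is $C_\Gamma(g)$. Also, for any $h\perp g$, the module $R_g$ is the only $h$-stable irreducible $g$-twisted module.

On $R_g$ the twisted weight operator is $L(0)+\frac14(H_x)_0+\frac k{16}$. At depth $n$ in $L_{k/2}$, the eigenvalues of $(H_x)_0$ are at least $-k/2-2n$. So the lowest weight space of $R_g$ is the line of depth $0$ and eigenvalue $-k/2$.

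By Schur's lemma, each element of $O(2)$ has a unique compatible operator on $R_g$ that is the identity on this line. These operators form an action. On the rotation subgroup the action is $\rho\otimes t_x^{k/2}$.

By Clifford theory [BN], simple equivariant objects are classified by an orbit of irreducible twisted modules together with an irreducible projective representation of its stabilizer, with the appropriate multiplier.

* For stabilizer $F_x/Z$, these representations are the $\chi$ occurring in labels. The resulting modules are the $W_\alpha$.
* For stabilizer $C_\Gamma(g)$, they are its ordinary irreducible representations. The two-dimensional ones are induced from characters $\psi_0^{\pm1}$ of $F_x/Z$ with $\psi_0^2\ne1$. They give $W_{(k/2,x,t_x^{k/2}\psi_0)}$, and $\psi_0\mapsto\psi_0^{-1}$ is $\iota$ followed by a conjugation. The linear ones give the $R(g,\psi)$.

With (O2), this proves (1).

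By Lemma 5, the equivariant dual of $L_l^x=V^{(u_x)}\otimes L_l$ is $L_l^{x^{-1}}$. The contragredient of $R_g$ is irreducible, $g$-twisted and $O(2)$-stable, and the dual action is trivial on its lowest weight line. So it is equivariantly isomorphic to $R_g$. This proves (2).

### 4.2 Two traces

The category of twisted modules that are equivariant for a fixed subgroup is a fusion category, so its left and right duals agree. Hence, as a representation of that subgroup, $\operatorname{Hom}(V,X_1\otimes X_2\otimes X_3)$ is invariant under cyclic permutation of the $X_r$.

**Lemma 6.** *Let $x_r\in F\setminus\{-1\}$ with $x_1x_2x_3=1$. Then*
$$\operatorname{Hom}(V,L_{l_1}^{x_1}\otimes L_{l_2}^{x_2}\otimes L_{l_3}^{x_3})$$
*has dimension $n_{l_1l_2l_3}$, and $F_{x_1}\cap F_{x_2}$ acts on it by $\kappa^{-2k}$.*

*Proof.* We have $L_l^x\cong E_x\otimes L_l\cong L_l\otimes E_x$ and $E_{x_1}\otimes E_{x_2}\otimes E_{x_3}\cong V$. This gives the dimension.

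If all $x_r=1$, the action is trivial, because $\mathcal C\to\mathcal E_F$ is a tensor functor. If $x_1$ and $x_2$ do not commute, the group is $\{\pm1\}$. It acts trivially because $l_1+l_2+l_3$ is even whenever the space is nonzero.

Otherwise the group lies in a torus and contains the $x_r$. By Lemma 5, the tensor product is equivariantly $L_{l_1}\otimes L_{l_2}\otimes L_{l_3}\otimes V^{(\lambda)}$, where $\lambda=\sum u_{x_r}\in Q^\vee$. Since $0\le a_{x_r}<1$, we have $\lambda=H_{x_1}$ if the three $u_{x_r}$ are nonzero and point the same way, and $\lambda=0$ otherwise. Now apply (4). ∎

**Lemma 7.** *Let $k$ be even. Let $g_1,g_2,h\in\Gamma$ with $h\perp g_1$ and $h\perp g_2$, and let $x\ne-1$ satisfy $g_1g_2\bar x=1$. Then*
$$\operatorname{Hom}(V,R_{g_1}\otimes R_{g_2}\otimes L_l^x)$$
*is zero for odd $l$. For even $l$ it is a line on which $h$ acts by $(-1)^{l/2}$.*

*Proof.* Let $f$ be a lift of $h$, and let $T$ be the torus containing $f$. Then $x\in T$. We work with $\langle f\rangle$-equivariant objects. Let $\sigma$ be the character $f\mapsto-1$.

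*Reduction to $g_1=g_2$.* Let $u\in\mathfrak t_{\mathbb Q}$, and let $g\perp h$ be arbitrary. The elements $\overline{x(u)},g,h$ generate a finite group, so $V^{(u)}\otimes R_g$ is defined. It is irreducible and $h$-stable, and it is twisted by $\overline{x(u)}g\perp h$. The element $f^2=-1$ acts trivially on it. Therefore
$$V^{(u)}\otimes R_g\cong R_{\overline{x(u)}g}\otimes\sigma^{\eta(u,g)}\qquad\text{for some }\eta(u,g)\in\mathbb Z/2.$$

Conjugation by $T$ fixes $f$ and the equivariant object $V^{(u)}$. It permutes the $R_g$ with $g\perp h$ transitively, respecting their canonical actions. So $\eta$ does not depend on $g$. By Lemma 5, $\eta$ is then a homomorphism $\mathfrak t_{\mathbb Q}\to\mathbb Z/2$. Since $\mathfrak t_{\mathbb Q}$ is divisible, $\eta=0$.

As $\bar xg_1=g_2$, we obtain $L_l^x\otimes R_{g_1}\cong L_l\otimes R_{g_2}$. Put $g=g_2$. By part (2) applied to the group $\langle g,h\rangle$, the equivariant object $R_g$ is self-dual. Using cyclic invariance, the space in the lemma is therefore $\operatorname{Hom}(R_g,L_l\otimes R_g)$.

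*The sign.* For a lift $y$ of $g$ we have $L_l\otimes R_g\cong\bigoplus_jn_{l,k/2,j}L_j^y$. So the space is zero for odd $l$. For even $l$ it is a line, on which $h$ acts by a sign $s_l$. Clearly $s_0=1$.

Let $l$ be odd. Then $j=k/2$ does not occur in the sum, and $f$ exchanges the summands $j$ and $k-j$. The map equal to $1$ for $j<k/2$ and $-1$ for $j>k/2$ is an equivariant isomorphism
$$L_l\otimes R_g\cong L_l\otimes R_g\otimes\sigma.$$
Tensor on the left with $L_1$, use $L_1\otimes L_l=L_{l-1}\oplus L_{l+1}$, and apply $\operatorname{Hom}(R_g,-)$. Taking the trace of $f$ gives $s_{l-1}+s_{l+1}=0$. Hence $s_j=(-1)^{j/2}$ for every even $j$. ∎

### 4.3 The fusion formula

Let $\hat A$ be the equivariant object corresponding to $A$. It is a sum over a conjugacy class:
$$\hat W_\alpha=\bigoplus_xL_l^x\otimes\chi,\qquad \hat R(g,\psi)=\bigoplus_gR_g\otimes\psi.$$
By (O2), the required multiplicity is
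$$\frac1{|F|}\sum_{f\in F}\operatorname{tr}\big(f\mid\operatorname{Hom}(V,\hat A_1\otimes\hat A_2\otimes\hat A_3)\big). \tag{5}$$
A triple of summands contributes only if $f$ preserves each summand and $x_1x_2x_3=\pm1$. For a summand $R_{g_r}\otimes\psi_r$, here $x_r$ means either lift of $g_r$.

First let all $A_r=W_{\alpha_r}$, allowing split labels. By Lemma 6, the triples with product $1$ contribute $\Sigma$. Triples with product $-1$ occur only if some $x_r\neq1$. Rewriting the $r$-th summand by (4) turns them into triples with product $1$ for the label $\iota\alpha_r$. So (5) equals $N^0$.

In general, $f$ preserves the $r$-th summand in one of two ways. Either $f$ commutes with $x_r$, or $A_r=R(g_r,\psi_r)$ and $fx_rf^{-1}=-x_r$. Since $x_1x_2x_3$ is central, the second alternative holds for zero or two indices.

A summand $R_g\otimes\psi$ is $F_x$-equivariantly isomorphic to $L_{k/2}^x\otimes t_x^{k/2}\psi$, for each of the two lifts $x$ of $g$. Thus summing over $g$ is half of summing over $x$. The terms with no index of the second kind therefore total $m_1m_2m_3N^0$.

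Now suppose the indices of the second kind are $1$ and $2$. Then $h=\bar f$ satisfies $h\perp g_1$ and $h\perp g_2$, and $f$ automatically commutes with $x_3$. By Lemma 7, the trace is $(-1)^{l_3/2}\psi_1(h)\psi_2(h)\chi_3(h)$ for even $l_3$, and zero for odd $l_3$. Each $h$ has two lifts and $|F|=2|\Gamma|$, so these terms total $D(A_1,A_2;A_3)$.

Cyclic invariance gives the other two terms. ∎

## 5. A detection lemma

A *stable family* on a compact Lie group is a choice of a class
$$a_F\in H^3(F,\mathbb C^\times)=H^4(F,\mathbb Z)$$
for every finite subgroup $F$, compatible with restriction and conjugation.

Cyclic subgroups need not detect a single such class; the quaternion group is an example. They do detect stable families. The method of proof, approximation by finite subgroups combined with transfer, is due to Feshbach [F1, F2].

**Lemma 8.** *Let $\bar G$ be a quotient of $G$ by a central subgroup, and let $a$ be a stable family on $\bar G$. Suppose that $a$ pulls back to zero along $\lambda:\mu_n\to\bar G$ for all $n$ and all primitive $\lambda\in Q^\vee$. Then $a=0$.*

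*Proof.* Apply Lemma 3 to $\bar G$, giving $T_\infty$ and $N_\infty$ the discrete topology. The map $BT_\infty\to BT$ has homotopy fibre $K(\mathfrak t_{\mathbb Q},1)$, so it is an isomorphism on $\mathbb Z/n$-cohomology. By the Serre spectral sequence, so is $BN_\infty\to BN$.

Write $N_\infty$ as an increasing union of finite groups $N_j$. Their $\mathbb Z/n$-cohomology groups are finite, so there is no $\lim^1$ term, and
$$H^4(BN,\mathbb Z/n)\cong\varprojlim_jH^4(N_j,\mathbb Z/n).$$
Thus a unique class $\beta_n\in H^4(BN,\mathbb Z/n)$ restricts to $a\bmod n$ on every $N_j$. By Lemma 3(1) and stability, it does so on every finite subgroup of $N$.

Let $\gamma_n\in H^4(B\bar G,\mathbb Z/n)$ be the Becker–Gottlieb transfer of $\beta_n$. Given a finite $F\subset\bar G$, choose a finite $F$-CW structure on $\bar G/N$. Let $\tau$ run over representatives of the orbits of cells, with stabilizers $F_\tau=F\cap g_\tau Ng_\tau^{-1}$. The double coset formula [F1] states that
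$$\gamma_n|_F=\sum_\tau(-1)^{\dim\tau}\operatorname{tr}_{F_\tau}^F\big({}^{g_\tau}\beta_n|_{F_\tau}\big).$$
By stability, the class in parentheses is $a_F|_{F_\tau}\bmod n$. The Euler characteristic of $\bar G/N$ is $1$, so
$$\gamma_n|_F=\sum_\tau(-1)^{\dim\tau}[F:F_\tau]\,a_F=a_F\pmod n. \tag{6}$$

The space $B\bar G$ is simply connected and $\pi_3(B\bar G)=\pi_2(\bar G)=0$. By the Hurewicz theorem, $H_3(B\bar G,\mathbb Z)=0$. Hence $H^4(B\bar G,\mathbb Z/n)=\operatorname{Hom}(H_4(B\bar G),\mathbb Z/n)$. The $\gamma_n$ are compatible under reduction, so they define a homomorphism $\gamma:H_4(B\bar G)\to\hat{\mathbb Z}$.

Restriction $H^4(BU(1),\mathbb Z/n)\to H^4(\mu_n,\mathbb Z/n)$ is an isomorphism. So (6) and the hypothesis show that $\gamma$ kills $\lambda_*[\mathbb{CP}^2]$ for every primitive $\lambda$. These classes span $H_4(B\bar G,\mathbb Q)$, because its dual is the space of Weyl-invariant quadratic forms on $\mathfrak t_{\mathbb Q}$.

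Since $\hat{\mathbb Z}$ is torsion-free, $\gamma=0$. By (6), $a_F\in nH^4(F,\mathbb Z)$ for all $n$. Taking $n=|F|$ gives $a_F=0$. ∎

## 6. Proof of Theorem 2

### 6.1 Condensation

Let $F\supset Z$. For $z\in Z$, let $b_z\in\mathcal E_F$ be $(V,\rho_V)$ placed in degree $z$. By (3), the double braiding of $b_z$ with $(W,\phi)$ is $\phi(z)$. Also by (3),
$$B^V=\bigoplus_zb_z=V\otimes\mathbb C[Z]$$
is a commutative separable algebra with trivial twist. Two such algebra structures differ by a symmetric 2-cocycle on $Z$ with values in $\mathbb C^\times$, and every such cocycle is a coboundary.

A $B^V$-module is an object $(W,\phi)$ together with an action of $Z$ by $V$-module maps $W_x\to W_{zx}$ commuting with $\phi$. It is local exactly when $\phi|_Z$ is trivial.

Taking coinvariants for this second action identifies local modules with $\Gamma$-equivariant sums of twisted modules. It carries $\otimes_{B^V}$ to $\boxtimes_V$, and braiding and twist are given by (3) on both sides. So (O2) gives
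$$\operatorname{Rep}V^\Gamma\simeq(\mathcal E_F)^{\rm loc}_{B^V}. \tag{7}$$

By Proposition 4, $b_z=J\boxtimes e_z^V$ for unique invertible objects $J\in\mathcal C$ and $e_z^V\in\mathcal Z(\mathcal P_F)$. The object $e_z^V$ has degree $z$, and $z\mapsto e^V_z$ is a homomorphism on isomorphism classes. If $z=\exp(2\pi iu)$, then $E_z\cong V^{(-u)}$ by Lemma 5, so $J\cong J_z$.

It remains to identify $(\mathcal P_F,e_z^V)$ with $(\mathrm{Vec}_F^\Omega,e_z)$.

### 6.2 Marked cocycles

A *marked cocycle* on $F\supset Z$ is a normalized 3-cocycle $\omega$, together with solutions $(\varepsilon_z)_{z\in Z}$ of (2), such that
$$\varepsilon_{zw}(x)=\varepsilon_z(x)\varepsilon_w(x)\,\frac{\omega(z,x,w)}{\omega(x,z,w)\,\omega(z,w,x)}. \tag{8}$$
The right side of (8) is the half-braiding of the tensor product. So (8) says that the marking is a homomorphism from $Z$ to the invertible objects of the center.

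Marked cocycles form an abelian group under pointwise multiplication. Let $P(F)$ be its quotient by the pairs $\big(d\beta,\ \beta(z,\cdot)/\beta(\cdot,z)\big)$, where $\beta$ is a normalized 2-cochain. Two marked cocycles have the same class exactly when a degree-preserving tensor equivalence matches their marked objects.

**Lemma 9.** *Let $\pi:F\to F/Z$ be the projection. The map $a\mapsto(\pi^*a,1)$ is an isomorphism from $H^3(F/Z,\mathbb C^\times)$ onto the subgroup of $P(F)$ on which $\varepsilon_z(z)=1$ for all $z\in Z$.*

*Proof.* The inverse is de-equivariantization [DGNO, §4.2]. If all $\varepsilon_z(z)=1$, the marked objects generate a pointed braided category with trivial quadratic form. Their sum $A$ is then a commutative separable algebra in the center, unique up to isomorphism.

The $A$-modules in $\mathrm{Vec}_F^\omega$ form a fusion category. Its simple objects are the free modules $\delta_x\otimes A$, indexed by $F/Z$, and they are invertible. So this category is $\mathrm{Vec}_{F/Z}^a$, for a class $a$ that depends only on the class of $(\omega,\varepsilon)$.

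The free module functor is a tensor functor. Multiplication in $A$ identifies the image of each marked object, including its half-braiding, with the unit. Writing the tensor structure of this functor as a 2-cochain gives $(\omega,\varepsilon)\sim(\pi^*a,1)$.

Conversely, for $(\pi^*a,1)$ the algebra $A$ is $\mathbb C[Z]$, and the construction returns $a$. ∎

### 6.3 Identification of the data

The pair $(\mathcal P_F,e^V_z)$ defines a class in $P(F)$, natural in $F$.

So does $(\mathrm{Vec}_F^\Omega,e_z)$. Equation (8) holds by uniqueness of Borel solutions of (2). Compatibility with restriction is clear. Conjugation by $g\in G$ is implemented by $\delta_g\otimes-\otimes\delta_g^{*}$ in $\mathrm{Vec}_G^\Omega$, with $G$ regarded as a discrete group. This functor fixes the isomorphism class of every object of the center.

Let $d_F\in P(F)$ be the ratio of these two classes. We show that $d_F$ is trivial.

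**Step 1: the associators agree.** For every finite $F\subset G$, let $\omega_F$ be the associator class of $\mathcal P_F$. The classes $\omega_F/[\Omega|_F]$ form a stable family on $G$.

Let $\lambda\in Q^\vee$ be primitive, so that $\lambda:\mu_n\to G$ is injective. Write $\lambda^*\omega=pc_1^2$. By (1) and (2), an invertible object of the center of degree $e^{\pm2\pi i/n}$ has $\theta^n=e^{2\pi ip/n}$.

By Lemma 5, $V^{(\lambda/n)}$ is such an object, and it has $\theta=e^{2\pi iq(\lambda)/n^2}$. So $p\equiv q(\lambda)\pmod n$. Lemma 8 now gives $\omega_F=[\Omega|_F]$ for all $F$.

**Step 2: the ratio descends to $F/Z$.** By Step 1, $d_F$ has a representative $(1,\varepsilon)$. By (2), each $\varepsilon_z$ is then a character of $F$.

The number $\varepsilon_z(z)$ depends only on the restriction $d_Z$, so it is independent of $F$. By Lemma 3(2), we can choose a finite $F\supset Z$ with $z\in[F,F]$. Hence $\varepsilon_z(z)=1$.

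By Lemma 9, each $d_F$ comes from a unique class $a_{F/Z}\in H^3(F/Z,\mathbb C^\times)$.

**Step 3: the descended classes vanish.** By uniqueness, the $a_{F/Z}$ form a stable family on $G/Z$. By Step 1, their pullbacks to finite subgroups of $G$ vanish. In particular they vanish on every $\lambda(\mu_n)$. Lemma 8, applied now to $G/Z$, gives $a=0$.

So there is a tensor equivalence $\mathcal P_F\simeq\mathrm{Vec}_F^\Omega$ carrying $e_z^V$ to $e_z$. Together with Proposition 4 and (7), this proves the first assertion of Theorem 2.

Finally, suppose that $F_0\subset G$ maps isomorphically onto $\Gamma$. Then $\mathcal E_{F_0}\simeq\operatorname{Rep}V^\Gamma$ by (O2). The second assertion follows from Proposition 4 and Step 1. ∎

## 7. Examples

**Number of irreducible modules.** By Theorem 1(1), the twisted sectors contribute $\frac{k+1}4\sum|F_x|$ modules, where the sum runs over noncentral conjugacy classes of $F$. For even $k$, add $3$ for each class of involutions of $\Gamma$ lying in a four-subgroup. Including the untwisted modules gives:

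| $\Gamma$ | $k$ odd | $k$ even |
|---|---|---|
| Klein group | $11(k+1)/2$ | $11k/2+16$ |
| $A_4$ | $21(k+1)/2$ | $21k/2+14$ |
| $S_4$ | $14(k+1)$ | $14k+21$ |
| $A_5$ | $37(k+1)/2$ | $37k/2+22$ |

In the next two examples $k$ is even. Put $\delta=1$ if $4\mid k$, and $\delta=0$ otherwise.

**The Klein group.** Let $\Gamma=\{1,g_1,g_2,g_3\}$ and $\bar x=g_3$. Theorem 1 gives
$$R(g_1,1)\boxtimes R(g_2,1)=\delta\,R(g_3,1)\oplus\bigoplus_{l<k/2,\ l\text{ even}}W_{(l,x,t_x^l)}.$$
This agrees with [IJ, Theorems 4.5 and 4.6].

**The icosahedral group.** Let $\Gamma=A_5$, let $g=\bar x$ be an involution, and put $R=R(g,1)$. There are $15,30,60,120$ ordered pairs of involutions whose product has order $1,2,3,5$ respectively. Theorem 1 gives
$$R\boxtimes R=\bigoplus_{\substack{l\text{ even}\\ \chi\in\operatorname{Irr}A_5}}\frac{\chi(1)+\big(1+2(-1)^{l/2}\big)\chi(g)}4\,W_{(l,1,\chi)}\ \oplus\ 2\delta R\ \oplus\bigoplus_{\substack{l<k/2\\ l\text{ even}}}2\,W_{(l,x,t_x^l)}\ \oplus\ \bigoplus_\beta W_\beta.$$
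Here $\beta$ runs over the inequivalent labels $(l,y,\chi)$ with $l$ even and $\bar y$ of order $3$ or $5$.
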